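\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Ruben--Miles theorem without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the affine hull of independent random points $X_0,\ldots,X_k$ in $\RR^d$, $1\leq k\leq d-1$, is independent of their normalized position inside it. For isotropic laws this was done in [Ruben--Miles, J. Multivariate Anal. \textbf{10} (1980), 1--18]. We assume no symmetry and allow any measurable affine normalization. The densities need not be continuous: they are only required to be bounded away from zero and infinity on a common ball and to satisfy a mild tail condition. The solutions are the affine images of Gaussian, beta and beta prime laws and, for $k=1$ only, the uniform laws on convex bodies. To prove this, we describe the functions whose sections by the flats meeting a given ball are affinely equivalent up to constant factors.
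\end{abstract}
\maketitle

\section{Introduction}
The canonical decomposition of \cite{RuMi1980} is a basic source of exact formulas in stochastic geometry. It says that \textit{if $X_0,\ldots,X_k$ are independent random points in $\RR^d$, $1\leq k\leq d-1$, whose densities are all of the same one of the types
\begin{align*}
e^{-\kappa|x|^2},\qquad (1-|x|^2)^{\kappa}\ind_{\{|x|<1\}},\qquad (1+|x|^2)^{-\kappa},
\end{align*}
then the flat $E$ spanned by the points is independent of their position inside $E$, provided that this position is measured from the point of $E$ nearest to the origin, in a suitable unit of length depending on $E$}. Ruben and Miles, who continued the work of \cite{Mi1971}, also showed that this property singles out the three families (Gaussian, beta and beta prime) among isotropic densities.

The decomposition has many applications. It is one of the two main tools behind the formulas for face numbers and angles of random polytopes in \cite{KaThZa2020} and \cite{KaSt2025}, and an analogue for infinite measures was used in hyperbolic geometry by \cite{GoKaTh2022}. All these models are isotropic. One would like to know whether the same mechanism produces further solvable models when isotropy is dropped. Affine images of the three families obviously qualify. So does, for $k=1$, the uniform law on any convex body, a fact underlying the classical formulas for random secants (see \cite{Ki1969}). To our knowledge, it has not been determined whether there are others.

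In this paper we show that there are no others (Theorem \ref{mainth}). The points need not be identically distributed, and the affine coordinates on $E$ may be chosen by an arbitrary measurable rule. In place of isotropy we assume that the densities are bounded away from $0$ and $\infty$ on a common ball, and that each of them either has bounded support or is bounded and vanishes at infinity. All the laws listed above satisfy these conditions.

Independence is first turned into a functional equation for the densities, as is done for matrix versions of the Lukacs theorem in \cite{BW2002} and, for a general rule of normalization, in \cite{Ko2016}. Here the equation says that the sections of a density by $k$-flats are affinely equivalent up to constant factors. We solve it assuming only that it holds for the flats that meet one ball (Theorem \ref{T1}). Its closest relatives concern convex bodies with equivalent sections through a fixed point; see \cite{Gr1967}, \cite{Mo1991} and the survey \cite{Mo2021}. Those results rely on convexity and on the continuous dependence of a section on the flat, neither of which is available to us.

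The proof has two main steps. The first shows that the sections are centrally symmetric. It uses a topological theorem of \cite{Mo1991}, with continuity replaced by vanishing mean oscillation in the manner of \cite{BrNi1995}. The second differentiates the equation with respect to the flat. First variations of equivalent sections were exploited by \cite{Be1990} for algebraic hypersurfaces and by \cite{IvMaNo2023} for convex bodies. Since our functions are only measurable, we justify the differentiation by a commutator estimate of the kind introduced by \cite{CoETi1994}. In both steps the smoothing effect of the Radon transform supplies the regularity that is needed.

We do not know whether the two conditions on the densities can be removed. Absolute continuity itself cannot (Remark \ref{remsharp}).

Section \ref{prel} collects the tools from integral geometry, analysis and topology. The functional equation is solved in Section \ref{funeq}. The characterization is stated and proved in Section \ref{secRM}.

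\section{Preliminaries}\label{prel}
Throughout, $d\geq2$ and $1\leq k\leq d-1$. A \emph{$k$-flat} is a $k$-dimensional affine subspace of $\RR^d$, and ``almost every flat'' refers to the motion invariant measure $dE$. A \emph{chart} of a $k$-flat $E$ is an affine bijection $T\colon\RR^k\to E$. We write $|A|$ for the Lebesgue measure of a set $A$. Functions and sets are Borel, and equalities and inclusions between them are usually meant up to null sets.

Functions $f_0,\ldots,f_n$ on $\RR^d$ form a \emph{beta-type family} if there are a point $x_*\in\RR^d$, a positive definite quadratic form $Q$ and constants $a_i>0$, $\kappa_i$ such that one of the following formulas holds for all $i$:
\begin{align}
f_i(x)&=a_i\exp\left(-\kappa_iQ(x-x_*)\right), &&\kappa_i>0,\label{gauss}\\
f_i(x)&=a_i\left(1-Q(x-x_*)\right)^{\kappa_i}\ind_{\{Q(x-x_*)<1\}}, &&\kappa_i>-1,\label{beta}\\
f_i(x)&=a_i\left(1+Q(x-x_*)\right)^{-\kappa_i}, &&\kappa_i>d/2.\label{betap}
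\end{align}

Let $\Delta(x_0,\ldots,x_k)$ be the $k$-dimensional volume of the simplex with vertices $x_0,\ldots,x_k$. The affine Blaschke--Petkantschin formula (\cite[Section 7.2]{ScWe2008}) states that for $h\geq0$,
\begin{align}\label{BP}
\int_{(\RR^d)^{k+1}}h\,dx_0\ldots dx_k=b_{d,k}\int\!\!\int_{E^{k+1}}h\,\Delta^{d-k}\,dx_0\ldots dx_k\,dE,
\end{align}
where $b_{d,k}>0$ is a constant. It has the following consequence.
\begin{enumerate}
\item[(N)] A set $N\subset\RR^d\times\RR^d$ is null if and only if $N\cap(E\times E)$ is null in $E\times E$ for almost every $k$-flat $E$.
\end{enumerate}
For $k\geq2$, the linear Blaschke--Petkantschin formula gives (N) with $k$-dimensional linear subspaces in place of flats. We also use Fubini's theorem for flags (\cite[Section 7.1]{ScWe2008}): a null set of $k$-flats contains almost none of the hyperplanes of almost every $(k+1)$-flat, and almost none of the $k$-flats through almost every point.

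\begin{lemma}\label{lempol}
Let $q$ be a locally bounded function on an open convex set $C\subset\RR^d$. Suppose that for almost every $k$-flat $E$ it agrees on $C\cap E$ with a polynomial of degree at most $2$. Then $q$ agrees on $C$ with a polynomial of degree at most $2$. For $k\geq2$, flats may be replaced by $k$-dimensional linear subspaces.
\end{lemma}
\begin{proof}
By (N), the third difference $q(x+3h)-3q(x+2h)+3q(x+h)-q(x)$ vanishes for almost all $(x,h)$ with $x,x+3h\in C$. Hence the mollifications of $q$ have vanishing third derivatives, and we pass to the limit.
\end{proof}

A function has \emph{vanishing mean oscillation} (VMO) if its mean distance from its average on a ball tends to zero, uniformly, with the radius of the ball. We need two facts from \cite{BrNi1995}: the Sobolev space $H^{k/2}(\RR^k)$ is contained in VMO, and VMO is stable under composition with uniformly continuous maps.

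We write points of $\RR^{k+1}$ as $x=(x',x'')\in\RR^k\times\RR$, and we attach to $w=(\xi,p)\in\RR^k\times\RR$ the hyperplane $\{(y,p+\xi\cdot y)\colon y\in\RR^k\}$. In these coordinates the Radon transform is
\begin{align*}
Rg(\xi,p)=\int_{\RR^k}g(y,p+\xi\cdot y)\,dy.
\end{align*}
For a scalar or vector valued function $\eta$ on $\RR^{k+1}$ put
\begin{align*}
e_\eps[\eta](w)=\eps^{-k-2}\int_{|h|<\eps}|\eta(w+h)-\eta(w)|^2\,dh.
\end{align*}
The next lemma is a form of the well-known Sobolev estimate for $R$ (cf. \cite[Section II.5]{Na1986}).

\begin{lemma}\label{lemR}
Let $g$ be a bounded function on $\RR^{k+1}$ with bounded support. Then
\begin{enumerate}[(a)]
\item $\partial_{\xi_j}Rg=\partial_pR(y_jg)$ in the sense of distributions, $j=1,\ldots,k$,
\item $e_\eps[Rg]\to0$ in $L^1_{\mathrm{loc}}$ as $\eps\to0$,
\item for almost every $x\in\RR^{k+1}$ the function $\xi\mapsto Rg(\xi,x''-\xi\cdot x')$ is locally in VMO.
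\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier transform of $Rg$ in $p$ is $r(\xi,\sigma)=\hat g(-\sigma\xi,\sigma)$, and differentiating it gives (a). For every multi-index $\alpha$, a linear substitution in $\xi$ gives
\begin{align*}
\iint|\sigma|^{k-2|\alpha|}\,|\partial_\xi^\alpha r(\xi,\sigma)|^2\,d\xi\,d\sigma=\bigl\lVert\widehat{y^\alpha g}\bigr\rVert_2^2<\infty.
\end{align*}
Let $\tau$ be the variable dual to $\xi$. Take $\alpha=0$ and $|\alpha|=k$, and use $2|\tau|^k\leq|\sigma|^k+|\sigma|^{-k}|\tau|^{2k}$. This shows that the part of $Rg$ with frequencies $|\sigma|\geq1$ belongs to $H^{k/2}(\RR^{k+1})$. The remaining part is smooth. Thus $Rg\in H^{k/2}_{\mathrm{loc}}\subset H^{1/2}_{\mathrm{loc}}$.

If $\eta\in H^{1/2}(\RR^{k+1})$, then $\lVert\eta(\cdot+h)-\eta\rVert_2^2=o(|h|)$ by Plancherel's theorem and dominated convergence. Applied to cut-offs of $Rg$, this gives (b).

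Finally, $(\xi,x)\mapsto(\xi,x''-\xi\cdot x',x')$ is a diffeomorphism of $\RR^{2k+1}$. Hence $Rg(\xi,x''-\xi\cdot x')$ is in $H^{k/2}_{\mathrm{loc}}$ as a function of $(\xi,x)$. For almost every $x$ it is therefore in $H^{k/2}_{\mathrm{loc}}(\RR^k)$ as a function of $\xi$, which gives (c).
\end{proof}

Let $G$ be a closed subgroup of $O(k)$. Denote by $\OO_G$ the set of pairs $(u,\iota G)$, where $u\in\RP^k$ is a line in $\RR^{k+1}$ and $\iota\colon\RR^k\to u^\perp$ is a linear isometry. It is a compact manifold on which $O(k+1)$ acts transitively, and $\pi(u,\iota G)=u$ is a fibre bundle over $\RP^k$. We regard $\OO_G$ as smoothly embedded in a Euclidean space. For continuous sections, the following lemma is essentially the theorem of \cite{Mo1991} that a convex body admitting a complete turning is centrally symmetric. We include a proof.

\begin{lemma}[Complete turnings]\label{lemtop}
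If $\pi\colon\OO_G\to\RP^k$ has a section of class VMO, then $-z\in Gz$ for every $z\in\RR^k$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the section and let $\sigma_\eps(u)$ be its mean over the ball of radius $\eps$ about $u$. The map $\sigma_\eps$ is continuous. Uniformly in $u$, the point $\sigma_\eps(u)$ is at distance $o(1)$ from some value $\sigma(u')$ with $u'$ in that ball. For small $\eps$, the nearest point projection onto $\OO_G$ thus produces a continuous map $\tilde\sigma$ with $\pi(\tilde\sigma(u))$ close to $u$. Acting on $\tilde\sigma(u)$ by the shortest rotation that takes the line $\pi(\tilde\sigma(u))$ to $u$, we get a continuous section.

The closed upper hemisphere $S_+\subset S^k$ is contractible, so over $S_+$ this section lifts to a continuous family of isometries $\iota(u)\colon\RR^k\to u^\perp$. For $u$ in the equator $S^{k-1}\subset\RR^k$ we have
\begin{align*}
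g(u):=\iota(u)^{-1}\iota(-u)\in G.
\end{align*}
Let $\iota_0(u)$ be the restriction to $\RR^k$ of the shortest rotation taking $e_{k+1}$ to $u$. On the equator, $\iota_0(u)z=z-(z\cdot u)(u+e_{k+1})$. Therefore $\iota_0(u)^{-1}\iota_0(-u)$ is the reflection $H_uz=z-2(z\cdot u)u$.

Write $\iota(u)=\iota_0(u)h(u)$ with $h\colon S_+\to O(k)$ continuous. Replacing $G$ by a conjugate, we may assume that $h(e_{k+1})=I$. For $u\in S^{k-1}$ and $0\leq s\leq\pi/2$ set
\begin{align*}
h_s(u)=h(e_{k+1}\cos s+u\sin s),\qquad g_s(u)=h_s(u)^{-1}H_uh_s(-u).
\end{align*}
Then $g_0(u)=H_u$, $g_{\pi/2}=g$ and $g_s(-u)=g_s(u)^{-1}$. So the maps $u\mapsto(u,g_s(u))$ induce homotopic maps from $\RP^{k-1}$ to the closed manifold
\begin{align*}
W=\left(S^{k-1}\times O(k)\right)\big/\,(u,a)\sim(-u,a^{-1}).
\end{align*}

Fix a unit vector $z$. The condition $az=-z$ is invariant under $a\mapsto a^{-1}$, and it defines a closed submanifold $\Sigma\subset W$ of codimension $k-1$. The equation $H_uz=-z$ holds only for $u=\pm z$, and the differential of $u\mapsto H_uz$ at $z$ is multiplication by $-2$ on $z^\perp$. Hence for $s=0$ our map meets $\Sigma$ transversally in exactly one point. Intersection numbers modulo $2$ are homotopy invariant, so $g(u)z=-z$ for some $u$.
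\end{proof}

\section{Functional equations}\label{funeq}

\subsection{The equation of sections}
Let $f_0,\ldots,f_n$, $n\geq0$, be non-negative integrable functions on $\RR^d$ and let $D\subset\RR^d$ be an open ball. We impose two conditions:
\begin{enumerate}[(i)]
\item there are $0<t_0<t_1<\infty$ such that $t_0\leq f_i\leq t_1$ on $D$ for all $i$,
\item each $f_i$ either vanishes outside a bounded set, or is bounded and tends to zero at infinity.
\end{enumerate}
We choose versions of the $f_i$ for which these hold at every point. By (ii), the sets $\{f_i>t\}$, $t>0$, are bounded.

\begin{theorem}[The equation of sections]\label{T1}
Assume (i) and (ii), and let $\varphi_0,\ldots,\varphi_n$ be functions on $\RR^k$. Suppose that for almost every $k$-flat $E$ meeting $D$ there are a chart $T_E$ and constants $c_i(E)>0$ such that
\begin{align}\label{main}
f_i(T_Ez)=c_i(E)\varphi_i(z)\qquad\mbox{for almost all }z\in\RR^k,\quad i=0,\ldots,n.
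\end{align}
Then one of the following holds:
\begin{enumerate}[(1)]
\item $f_0,\ldots,f_n$ form a beta-type family,
\item $k=1$, the $f_i$ are constant multiples of the indicator of one bounded set $A$, and the $\varphi_i$ are constant multiples of the indicator of one interval.
\end{enumerate}
\end{theorem}

We call $\varphi=(\varphi_0,\ldots,\varphi_n)$ the \emph{profile}. By \eqref{main}, each $\varphi_i$ is integrable, is not a null function, and satisfies (ii). We may replace $\varphi$ by its composition with an invertible affine map, changing the charts accordingly.

The main task is to find the profile. For this we may restrict the $f_i$ to a $(k+1)$-flat that meets $D$ and in which \eqref{main} holds for almost every hyperplane meeting $D$. Until the end of Section \ref{secprof} we therefore assume that $d=k+1$ and that $D$ has centre $0$ and radius $2r$.

\subsection{The manifold of sections}
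The group $\GG=(0,\infty)^{n+1}\times\mathrm{Aff}(\RR^k)$ acts on tuples of functions on $\RR^k$ by $(c,T)\rho=(c_i\,\rho_i\circ T^{-1})_{i=0}^n$. Let $\PP$ be the orbit of $\varphi$ and $G$ its stabilizer. The subgroup $G$ is closed, since the action is continuous in $L^1$.

Let $(c,T)\in G$ and $V_i(t)=|\{\varphi_i>t\}|$. Integration gives $c_i|\det T|=1$, and so $tV_i(t)=(t/c_i)V_i(t/c_i)$. As $tV_i(t)\to0$ for $t\to\infty$, this forces $c_i=1$. Then $T$ preserves the bounded set $\{\varphi_0>t\}$, which has positive measure for small $t$. Hence $T$ preserves the centroid and the covariance matrix of that set. After an affine change of $\varphi$ we may assume that
\begin{align*}
G\subset O(k).
\end{align*}
We give $\PP$ the structure of the smooth manifold $\GG/G$.

To a polynomial $\theta$, a function $\Psi\in C_c^\infty(0,\infty)$ (with $\Psi(0)=0$) and an index $i$ we attach the functional
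\begin{align*}
\lambda(\rho)=\int_{\RR^k}\theta(y)\Psi(\rho_i(y))\,dy,\qquad\rho\in\PP.
\end{align*}
Let $\LL$ be the collection of these functionals. We write $y_j\lambda$ for the one obtained from $\lambda$ by replacing $\theta$ with $y_j\theta$. The formula
\begin{align*}
\lambda((c,T)\varphi)=|\det T|\int\theta(Tz)\Psi(c_i\varphi_i(z))\,dz
\end{align*}
shows that each $\lambda$ is smooth on $\PP$ and that $\LL$ is invariant under $\GG$.

A tangent vector $\zeta$ at $\rho\in\PP$ is generated by a vector $\gamma\in\RR^{n+1}$ and an affine vector field $V$. The derivative of $\Psi(\rho_i)$ along $\zeta$ is the compactly supported distribution
\begin{align}\label{defN}
N_i^\Psi(\zeta)=\gamma_i\rho_i\Psi'(\rho_i)+V\cdot\nabla\Psi(\rho_i),
\end{align}
and $d\lambda_\rho(\zeta)=\langle N_i^\Psi(\zeta),\theta\rangle$. We write $N(\zeta)$ for the family of all these distributions. We call $\zeta$ a \emph{translation} if it can be generated by $\gamma=0$ and a constant field $V$.

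For $w=(\xi,p)$ define the section $\rho^w$ by $\rho_i^w(y)=f_i(y,p+\xi\cdot y)$. The hyperplanes at distance less than $r$ from the origin correspond to the set
\begin{align*}
\Omega=\left\{(\xi,p)\colon|p|<r\sqrt{1+|\xi|^2}\right\}.
\end{align*}
By \eqref{main}, $\rho^w\in\PP$ for almost every $w\in\Omega$. Moreover, $w\mapsto\lambda(\rho^w)$ is the Radon transform of $\theta(x')\Psi(f_i(x))$. This function is bounded and has bounded support, so Lemma \ref{lemR} applies to it.

\begin{lemma}\label{lemman}
\begin{enumerate}[(a)]
\item The functionals in $\LL$ separate the points of $\PP$, and their differentials separate tangent vectors. For every compact $\KK\subset\PP$, finitely many of them define a map which is injective on $\KK$ and has injective differential at each point of $\KK$.
\item For every bounded $\Omega_0\subset\Omega$ there is a compact $\KK\subset\PP$ such that $\rho^w\in\KK$ for almost every $w\in\Omega_0$.
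\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $\Psi(\rho_i)$ has bounded support, so it is determined by its moments. Countably many such functions determine $\rho_i$. Thus $\LL$ separates points.

Suppose that $d\lambda_\rho(\zeta)=0$ for all $\lambda$, and let $(g_s)$ be a one-parameter subgroup of $\GG$ generating $\zeta$. Since $\LL$ is $\GG$-invariant, each $\lambda(g_s\rho)$ has zero derivative at every $s$. So $g_s\rho=\rho$ and $\zeta=0$. The last assertion follows by compactness.

(b) Let $\rho^w=(c,T)\varphi$ with $w\in\Omega_0$, and fix $i$. By (i), $t_0\leq\rho_i^w\leq t_1$ on a ball $D_w\subset\{|y|\leq2r\}$ whose radius is bounded below uniformly in $w$. By (ii), for each $t>0$ the sets $\{\rho_i^w>t\}$ are uniformly bounded. Recall that affine maps which send a fixed set of positive measure into a fixed bounded set form a bounded family.

Suppose first that $f_i$ is bounded. Then $t_0\leq c_i\lVert\varphi_i\rVert_\infty\leq\sup f_i$, so $c_i$ stays in a compact subset of $(0,\infty)$. The map $T$ sends $\{\varphi_i>\lVert\varphi_i\rVert_\infty/2\}$ into $\{\rho_i^w>t_0/2\}$, and $T^{-1}$ sends $D_w$ into $\{\varphi_i\geq t_0/c_i\}$. Hence $T$ and $T^{-1}$ stay bounded.

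Suppose now that $f_i$ has bounded support. Then $T$ sends the bounded set $\{\varphi_i>0\}$ into a fixed ball, and $T^{-1}$ sends $D_w$ into $\{\varphi_i>0\}$. Again $T$ and $T^{-1}$ stay bounded. Consequently the measure of $\{t_0/c_i\leq\varphi_i\leq t_1/c_i\}$ is bounded below. This measure tends to zero when $c_i\to0$ and when $c_i\to\infty$, so $c_i$ stays in a compact subset of $(0,\infty)$.
\end{proof}

\subsection{Determination of the profile}\label{secprof}

\begin{lemma}\label{lemeven}
The functions $\varphi_i$ are even.
\end{lemma}
\begin{proof}
For a hyperplane $E$ satisfying \eqref{main}, let $u$ be its normal line and $L\colon\RR^k\to u^\perp$ the linear part of $T_E$. Then $\iota=L(L^TL)^{-1/2}$ is an isometry. The chart is unique up to replacing $T_E$ by $T_Eg$ with $g\in G$, and this replaces $\iota$ by $\iota g$. So $\sigma(E)=(u,\iota G)\in\OO_G$ is well defined. In the coordinates $w=(\xi,p)$, it is a continuous function of $(\xi,\rho^w)\in\RR^k\times\PP$.

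Let $\xi$ range over a bounded set and $w$ over $\Omega$. By Lemma \ref{lemman} and Tietze's theorem, $\sigma$ is then a uniformly continuous function of $\xi$ and of finitely many of the numbers $\lambda(\rho^w)$. By Lemma \ref{lemR}(c), for almost every $x$ with $|x|<r$ the restriction of $\sigma$ to the hyperplanes through $x$ is locally in VMO as a function of $\xi$.

We apply this with each of the $k+1$ coordinates in the role of $x''$. For almost every such $x$ we find that $u\mapsto\sigma(x+u^\perp)$ is a VMO section of $\OO_G$ over the whole of $\RP^k$. By Lemma \ref{lemtop}, all $G$-orbits are symmetric. Each $\varphi_i$ equals its average over $G$, which is constant on orbits, and so it is even.
\end{proof}

Let $\NN_\rho$ be the space of tangent vectors $\zeta$ at $\rho\in\PP$ with the following property: for every affine function $\ell$ there is a tangent vector $\zeta'$ at $\rho$ such that $N(\zeta')=\ell N(\zeta)$. By Lemma \ref{lemman}(a), $\zeta'$ is unique. The group $\GG$ permutes the spaces $\NN_\rho$ and takes translations to translations. In particular, $\dim\NN_\rho$ does not depend on $\rho$.

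If $\rho^w$ were smooth in $w$, Lemma \ref{lemR}(a) would give $\partial_p\rho^w\in\NN_{\rho^w}$. The proof of the next lemma is a weak form of this observation.

\begin{lemma}\label{lemdiff}
The space $\NN_\varphi$ contains a vector which is not a translation.
\end{lemma}
\begin{proof}
Suppose not. Then every $\NN_\rho$ consists of translations. Fix $\Psi\in C_c^\infty(0,\infty)$ with $\Psi\geq0$ and $\Psi=1$ on $[t_0,t_1]$, and put
\begin{align*}
m=\int\Psi(\rho_0)\,dy,\qquad\mu=\int y\,\Psi(\rho_0)\,dy,\qquad M=\int yy^T\Psi(\rho_0)\,dy.
\end{align*}
Where $m>0$, let $S=M-\mu\mu^T/m$. The functions $m$ and $S$ on $\PP$ do not change when $\rho$ is translated. We use the same letters for their values at $\rho^w$, regarded as functions of $w$.

\emph{Step 1: $\partial_pm=0$ and $\partial_pS=0$ in $\Omega$.}
Let $\Omega_0\subset\Omega$ be open and bounded, and take $\KK$ from Lemma \ref{lemman}(b). By (i) we may assume that $m\geq\delta>0$ on $\KK$. For a finite set $\Lambda\subset\LL$ and $\rho\in\KK$, consider the linear map on $(k+1)$-tuples of tangent vectors
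\begin{align*}
L_\rho(\zeta_0,\ldots,\zeta_k)=\bigl(d\lambda_\rho(\zeta_j)-d(y_j\lambda)_\rho(\zeta_0)\bigr)_{\lambda\in\Lambda,\,1\leq j\leq k}.
\end{align*}
Compactly supported distributions are determined by their moments. So the intersection of the kernels over all $\Lambda$ consists of the tuples with $N(\zeta_j)=y_jN(\zeta_0)$ for all $j$. Taking the component $\zeta_0$ identifies this intersection with $\NN_\rho$, so its dimension is constant.

For a given $\rho$, some finite $\Lambda$ attains this intersection. By semicontinuity of rank, the same $\Lambda$ does so near $\rho$. By compactness, one $\Lambda$ works on all of $\KK$. Then $L_\rho$ has constant rank on $\KK$. Since $dm_\rho$ and $dS_\rho$ vanish on $\NN_\rho$, we obtain
\begin{align}\label{coerc}
|dm_\rho(\zeta_0)|+|dS_\rho(\zeta_0)|\leq C\,|L_\rho(\zeta_0,\ldots,\zeta_k)|,\qquad\rho\in\KK.
\end{align}

Enlarge $\Lambda$ so that it contains $m$, the entries of $\mu$ and $M$, and the functionals from Lemma \ref{lemman}(a). Let $F$ be the vector of all $\lambda$ and $y_j\lambda$ with $\lambda\in\Lambda$. As $F$ and its differential are injective on $\KK$, Taylor's formula gives
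\begin{align}\label{taylor}
\mathrm{dist}\bigl(F(\rho')-F(\rho),\,\mathrm{Im}\,dF_\rho\bigr)\leq C\,|F(\rho')-F(\rho)|^2,\qquad\rho,\rho'\in\KK.
\end{align}

Put $\eta(w)=F(\rho^w)$ and $e_\eps=e_\eps[\eta]$. Let $\eta_\eps=\omega_\eps*\eta$, where $\omega_\eps$ is a standard mollifier supported in the ball of radius $\eps$. Write $\partial_0=\partial_p$ and $\partial_j=\partial_{\xi_j}$. Take $w\in\Omega_0$ at distance greater than $\eps$ from $\partial\Omega_0$ and such that $\rho=\rho^w\in\KK$. We have
\begin{align*}
\partial_j\eta_\eps(w)=\int\partial_j\omega_\eps(w-w')\bigl(\eta(w')-\eta(w)\bigr)\,dw',\qquad j=0,\ldots,k.
\end{align*}
By \eqref{taylor} there are tangent vectors $\zeta_0,\ldots,\zeta_k$ at $\rho$ such that
\begin{align}\label{approx}
\partial_j\eta_\eps(w)=dF_\rho(\zeta_j)+O(e_\eps(w)).
\end{align}
The mollified functions satisfy the linear identities of Lemma \ref{lemR}(a) exactly. Thus \eqref{approx} gives $|L_\rho(\zeta_0,\ldots,\zeta_k)|=O(e_\eps(w))$. By \eqref{coerc}, $dm_\rho(\zeta_0)$ and $dS_\rho(\zeta_0)$ are $O(e_\eps(w))$.

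Let $\Theta$ be the smooth function on the half-space $\{m>0\}$ for which $\Theta(F)=(m,S)$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\eta_\eps(w)-\eta(w)|\,|\partial_p\eta_\eps(w)|=O(e_\eps(w)).
\end{align*}
Together with \eqref{approx}, this yields
\begin{align*}
\partial_p\bigl[\Theta(\eta_\eps)\bigr](w)&=d\Theta_{\eta(w)}\bigl(\partial_p\eta_\eps(w)\bigr)+O(e_\eps(w))\\
&=\bigl(dm_\rho(\zeta_0),dS_\rho(\zeta_0)\bigr)+O(e_\eps(w))=O(e_\eps(w)).
\end{align*}
The constants do not depend on $w$ or $\eps$. Now $\Theta(\eta_\eps)\to(m,S)$ in $L^1_{\mathrm{loc}}(\Omega_0)$, and $e_\eps\to0$ in $L^1_{\mathrm{loc}}$ by Lemma \ref{lemR}(b). This proves Step 1.

\emph{Step 2: the contradiction.}
In the strip $\RR^k\times(-r,r)\subset\Omega$ we now have $m=m(\xi)$ and $S=S(\xi)$. The functions $m$, $1/m$, $\mu$ and $S$ are locally bounded. By Lemma \ref{lemR}(a),
\begin{align*}
\partial_p\mu=\nabla m,\qquad\partial_p^2M=\nabla^2m.
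\end{align*}
Testing the first identity against a function of $p$ with integral one shows that $\nabla m$ is locally bounded. It also gives $\mu=p\nabla m(\xi)+\mu_0(\xi)$. Since $M=S+\mu\mu^T/m$, the second identity becomes
\begin{align*}
\nabla^2m=\frac{2}{m}\,\nabla m\,(\nabla m)^T.
\end{align*}
Hence $\nabla^2m$ is locally bounded and $\nabla^2(1/m)=0$. So $1/m$ is a positive affine function on $\RR^k$, that is, a constant.

On the other hand, $\Psi(f_0)$ vanishes outside a ball of some radius $R$. Therefore
\begin{align*}
m(\xi)\leq C\,\bigl|\{y\colon|y|\leq R,\ |p+\xi\cdot y|\leq R\}\bigr|\leq C'/|\xi|,
\end{align*}
which tends to zero as $|\xi|\to\infty$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemprof}
After a dilation of $\RR^k$, there are constants $a_i>0$ and $\kappa_i$ such that one of the following holds for all $i$:
\begin{enumerate}[(A)]
\item $\varphi_i(z)=a_ie^{-\kappa_i|z|^2}$ with $\kappa_i>0$,
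\item $\varphi_i(z)=a_i(1-|z|^2)^{\kappa_i}\ind_{\{|z|<1\}}$ with $\kappa_i>-1$,
\item $\varphi_i(z)=a_i(1+|z|^2)^{-\kappa_i}$ with $\kappa_i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\zeta\in\NN_\varphi$ from Lemma \ref{lemdiff}, generated by $\gamma$ and $V(z)=Bz+v$. Since $\varphi_i$ is even, the odd part of \eqref{defN} is $v\cdot\nabla\Psi(\varphi_i)$, and the even part is
\begin{align*}
n_i^\Psi=\gamma_i\varphi_i\Psi'(\varphi_i)+Bz\cdot\nabla\Psi(\varphi_i).
\end{align*}
There are tangent vectors $\zeta_j$ with $z_jN(\zeta)=N(\zeta_j)$. Comparing odd parts, we find vectors $v_1,\ldots,v_k$, independent of $i$ and $\Psi$, such that
\begin{align}\label{odd}
z_jn_i^\Psi=v_j\cdot\nabla\Psi(\varphi_i),\qquad j=1,\ldots,k.
\end{align}

The $v_j$ are not all zero. Otherwise each $n_i^\Psi$ would be a multiple of the Dirac mass at $0$. But $\Psi(\varphi_i)$ and $\varphi_i\Psi'(\varphi_i)$ are bounded, so $\langle n_i^\Psi,\chi(\cdot/\eps)\rangle=O(\eps^k)$ for any test function $\chi$. Thus all $n_i^\Psi$ would vanish, and $\zeta$ would be a translation.

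In \eqref{odd} take $\Psi(t)=t\chi(\eps\log t)$, where $\chi\in C_c^\infty(\RR)$ equals $1$ near $0$, and let $\eps\to0$. By dominated convergence,
\begin{align}\label{pearson}
z_j\bigl(\gamma_i\varphi_i+Bz\cdot\nabla\varphi_i\bigr)=v_j\cdot\nabla\varphi_i
\end{align}
in the sense of distributions.

Let $k\geq2$ and $j\neq l$. By \eqref{pearson}, the linear vector field $Y(z)=z_lv_j-z_jv_l$ annihilates every $\varphi_i$. Its flow therefore lies in $G\subset O(k)$, so $z\cdot Y(z)=0$. That is, $z_l(v_j\cdot z)=z_j(v_l\cdot z)$ for all $z$. It follows that $v_j=\alpha e_j$ for all $j$, with one constant $\alpha\neq0$. The fields $Y$ then generate $SO(k)$, and so the $\varphi_i$ are radial. For $k=1$ we have $v_1=\alpha\neq0$, and the $\varphi_i$ are radial by Lemma \ref{lemeven}.

Write $\varphi_i(z)=g_i(|z|^2)$. For $z\neq0$, equation \eqref{pearson} reads
\begin{align*}
\gamma_ig_i(|z|^2)+2(z\cdot Bz)g_i'(|z|^2)=2\alpha g_i'(|z|^2).
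\end{align*}
Averaging over $O(k)$ replaces $z\cdot Bz$ by $|z|^2\,\mathrm{tr}B/k$. After a dilation we arrive at
\begin{align*}
(1-\nu s)g_i'(s)=-\kappa_ig_i(s),\qquad s>0,
\end{align*}
where $\nu\in\{0,1,-1\}$ does not depend on $i$. For $\nu=0$ and $\nu=-1$ this gives (A) and (C), with $\kappa_i>0$ by integrability.

For $\nu=1$ we get $g_i(s)=a_i(1-s)^{\kappa_i}$ on $(0,1)$ and $g_i(s)=a_i'(s-1)^{\kappa_i}$ on $(1,\infty)$. If $a_i'\neq0$, integrability at infinity forces $\kappa_i<0$. Then $\varphi_i$ is unbounded and has unbounded support, contrary to (ii). So $a_i'=0$, and integrability gives (B).
\end{proof}

\subsection{Solution of the equation}
We return to an arbitrary $d>k$. The profile is now known, and it remains to recover the functions $f_i$.

\begin{proof}[Proof of Theorem \ref{T1}]
Call a $k$-flat \emph{good} if it meets $D$ and satisfies \eqref{main}. For each $i$ with $\kappa_i\neq0$, define $q_i$ in cases (A), (B) and (C) of Lemma \ref{lemprof} as
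\begin{align*}
-\kappa_i^{-1}\log f_i,\qquad f_i^{1/\kappa_i}\ind_{\{f_i>0\}},\qquad f_i^{-1/\kappa_i},
\end{align*}
respectively. On a good flat, in the coordinate $z=T_E^{-1}x$, the function $q_i$ equals respectively
\begin{align}\label{forms}
|z|^2+\mathrm{const},\qquad\mathrm{const}\cdot(1-|z|^2)_+,\qquad\mathrm{const}\cdot(1+|z|^2),
\end{align}
where the last two constants are positive.

By (i) and Lemma \ref{lempol}, $q_i$ agrees on $D$ with a polynomial $P_i$ of degree at most $2$. On almost every good flat, the polynomial appearing in \eqref{forms} must then be the restriction of $P_i$. Hence $q_i=P_i$ on such a flat (in case (B), $q_i=(P_i)_+$). Applying (N) to pairs of points with one point in $D$, we see that the same equality holds almost everywhere in $\RR^d$.

By \eqref{forms}, the difference $P_i-P_j$ in case (A), and the ratio $P_i/P_j$ in cases (B) and (C), is constant on almost every good flat. By (N) it is constant.

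The quadratic part of $P_i$ is positive definite (in case (B), negative definite) on the direction of almost every good flat. So it is semidefinite on $\RR^d$. Suppose that it had a non-zero kernel vector. Then $P_i$ would be affine on the lines parallel to that vector, and $f_i$ would not be integrable on any such line through $D$. Here we use $\kappa_i>-1$ in case (B), and in case (C) the fact that $P_i\geq0$ forces $P_i$ to be constant on these lines. This contradicts the integrability of $f_i$, so the quadratic part is definite.

We now complete the square. In case (C), $\min P_i>0$ and $\kappa_i>d/2$, again by integrability. We obtain \eqref{gauss}, \eqref{beta} or \eqref{betap} for all $i$ with $\kappa_i\neq0$, with common $x_*$ and $Q$. This settles cases (A) and (C).

In case (B), the sets $\{f_i>0\}$ have the same trace on every good flat, namely an ellipsoid. By (N) they are all equal to one set $A$. If $\kappa_i=0$, then $f_i(x)=f_i(\tilde x)$ for almost all $(x,\tilde x)\in D\times A$, so $f_i$ is constant on $A$. If some $\kappa_j\neq0$, then $A=\{P_j>0\}$ and (1) follows.

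It remains to consider the case where all $\kappa_i$ vanish. Then $A$ is bounded by (ii), and for $k=1$ we have (2). Let $k\geq2$. Move the origin to a point of $D$ through which almost every $k$-flat is good. For almost every $k$-dimensional subspace $E$, the set $A\cap E$ is an ellipsoid with $0$ in its interior. Thus
\begin{align*}
A\cap E=\{x\in E\colon\ell_E(x)+Q_E(x)<1\},
\end{align*}
with a linear form $\ell_E$ and a positive definite form $Q_E$. For $x\neq0$ put
\begin{align*}
r(x)=|\{s>0\colon sx\in A\}|,\qquad\ell(x)=\frac1{r(x)}-\frac1{r(-x)},\qquad Q(x)=\frac1{r(x)r(-x)}.
\end{align*}
For almost every $x\in E$, the roots of $s\ell_E(x)+s^2Q_E(x)=1$ are $r(x)$ and $-r(-x)$. So $\ell=\ell_E$ and $Q=Q_E$ on $E$.

The functions $\ell$ and $Q$ are locally bounded, because $D\subset A$. By Lemma \ref{lempol} and homogeneity, they are a linear and a quadratic form on $\RR^d$. The form $Q$ is positive definite, because $A$ is bounded. Hence $A=\{\ell+Q<1\}$ is an ellipsoid, and (1) holds.
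\end{proof}

\section{The Ruben--Miles theorem without isotropy}\label{secRM}
A \emph{normalization} is a Borel map $E\mapsto T_E$ which assigns a chart to each $k$-flat. Let $X_0,\ldots,X_k$ be independent random points in $\RR^d$ with densities $f_0,\ldots,f_k$. Their affine hull $E$ is almost surely a $k$-flat. Their normalized position is
\begin{align*}
Z=\left(T_E^{-1}X_0,\ldots,T_E^{-1}X_k\right)\in(\RR^k)^{k+1}.
\end{align*}
Let $J(E)$ be the factor by which $T_E$ multiplies $k$-dimensional volume. By \eqref{BP}, the pair $(E,Z)$ has the density
\begin{align}\label{joint}
b_{d,k}\,J(E)^{d+1}\,\Delta(z_0,\ldots,z_k)^{d-k}\prod_{i=0}^kf_i(T_Ez_i)
\end{align}
with respect to $dE\,dz_0\ldots dz_k$. We first record the direct statement, which is classical (\cite{RuMi1980}, \cite{Ki1969}).

\begin{theorem}\label{direct}
Suppose that one of the following holds:
\begin{enumerate}[(1)]
\item $f_0,\ldots,f_k$ form a beta-type family,
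\item $k=1$, and $X_0$ and $X_1$ are uniformly distributed on the same convex body.
\end{enumerate}
Then there is a normalization for which $E$ and $Z$ are independent.
\end{theorem}
\begin{proof}
In case (1), let $x_E$ minimize $Q(x-x_*)$ over $E$, and let $h^2$ be the minimum. Choose, in a Borel way, linear maps $\iota_E$ from $\RR^k$ onto the direction of $E$ such that $Q(\iota_Ez)=|z|^2$. Then $Q(x_E+\iota_Ez-x_*)=h^2+|z|^2$. Put $T_Ez=x_E+s\,\iota_Ez$, where $s$ equals $1$, $\sqrt{1-h^2}$ and $\sqrt{1+h^2}$ for \eqref{gauss}, \eqref{beta} and \eqref{betap}, respectively. In case (2), let $T_E$ map $(-1,1)$ onto the open chord cut out by $E$. On flats that miss the interior of the support, $T_E$ may be arbitrary. In all cases $f_i(T_Ez)=c_i(E)\varphi_i(z)$ with $c_i(E)\geq0$, so \eqref{joint} factorizes.
\end{proof}

Our main result is the converse. For identically distributed points, its condition (i) holds as soon as the density is positive and continuous at a single point.

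\begin{theorem}[The Ruben--Miles theorem without isotropy]\label{mainth}
Let $1\leq k\leq d-1$, and let $X_0,\ldots,X_k$ be independent random points in $\RR^d$ with densities $f_0,\ldots,f_k$ such that
\begin{enumerate}[(i)]
\item on some open ball $D$, all $f_i$ are bounded away from $0$ and $\infty$,
\item each $f_i$ either has bounded support, or is bounded and tends to zero at infinity.
\end{enumerate}
If $E$ and $Z$ are independent for some normalization, then one of the following holds:
\begin{enumerate}[(1)]
\item $f_0,\ldots,f_k$ form a beta-type family,
\item $k=1$, and $X_0$ and $X_1$ are uniformly distributed on the same convex body.
\end{enumerate}
In particular, for $k\geq2$ a single affine map carries all the $X_i$ to isotropic Gaussian, beta or beta prime points.
\end{theorem}
\begin{proof}
Let $\EE$ be the set of $k$-flats $E$ with $0<\int_Ef_i<\infty$ for all $i$. It contains almost every flat that meets $D$. By independence, \eqref{joint} is almost everywhere a function of $E$ times a function of $(z_0,\ldots,z_k)$. Hence, for almost all $E\in\EE$, the functions $\prod_if_i(T_Ez_i)$ are positive multiples of one another.

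Fix one of these flats, say $E_0$, and put $\varphi_i=f_i\circ T_{E_0}$. Integrating out all variables but $z_i$, we see that \eqref{main} holds for almost every $E\in\EE$. So Theorem \ref{T1} applies, and its first alternative is (1).

In the second alternative, $k=1$ and $f_0=f_1=\ind_A/|A|$ with $A$ bounded. Then $\EE$ consists, up to a null set, of the lines that meet $A$ in positive length. By \eqref{main}, almost every such line meets $A$ in an interval, up to a null set. By \eqref{BP}, the function
\begin{align*}
I(s)=P\bigl((1-s)X_0+sX_1\notin A\bigr)
\end{align*}
satisfies $\int_0^1I(s)\,ds=0$. The density of $(1-s)X_0+sX_1$ depends continuously on $s\in(0,1)$ in $L^1$. So $I$ is continuous, and $I(1/2)=0$.

The density of $(X_0+X_1)/2$ is continuous, and it is positive exactly on the open set
\begin{align*}
K=\{x\colon|A\cap(2x-A)|>0\}.
\end{align*}
Thus $|K\setminus A|=0$, and every point of $K$ is a density point of $A$. On the other hand, $K$ contains the midpoint of any two density points of $A$, distinct or not. Hence $K$ is the set of density points of $A$, and it is open and midpoint convex. Therefore $K$ is convex and agrees with $A$ up to a null set, which gives (2).
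\end{proof}

\begin{remark}
Suppose in addition that the $f_i$ are isotropic. Then $x_*=0$, the form $Q$ is a multiple of $|x|^2$, and the convex body in (2) is a ball. Under (i) and (ii) we thus recover the three families of \cite{RuMi1980}, now for arbitrary affine normalizations.
\end{remark}

\begin{remark}
Theorem \ref{T1} with $n=0$ also characterizes ellipsoids, without any assumption of convexity or of boundary regularity. Let $A\subset\RR^d$ be a bounded Borel set containing a ball $D$, and let $2\leq k\leq d-1$. If the sections of $A$ by almost all $k$-flats meeting $D$ are affinely equivalent up to null sets, then $A$ is an ellipsoid up to a null set.
\end{remark}

\begin{remark}\label{remsharp}
Absolute continuity cannot be dropped from Theorem \ref{mainth}. Let $X_0$ and $X_1$ be independent, with a common non-atomic law on the boundary of a strictly convex body. Let $T_E$ map $\pm1$ to the two ends of the chord. By exchangeability, $Z$ is uniform on $\{(-1,1),(1,-1)\}$ and independent of $E$.

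Likewise, the flats meeting a ball in Theorem \ref{T1} cannot in general be replaced by the flats through one point, or by an arbitrary open set of flats. For any norm, all sections of $e^{-\lVert x\rVert}$ by lines through the origin are equivalent. For $d\geq3$, all sections of a simplex by hyperplanes that cut off a single vertex are equivalent.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Beauville(1990)]{Be1990}
A.~Beauville.
\newblock Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant.
\newblock In \emph{The Grothendieck Festschrift, Vol. I}, pages 121--133. Birkh\"auser, Boston, 1990.

\bibitem[Bobecka and Weso{\l}owski(2002)]{BW2002}
K.~Bobecka and J.~Weso{\l}owski.
\newblock The Lukacs--Olkin--Rubin theorem without invariance of the ``quotient''.
\newblock \emph{Studia Math.}, 152:147--160, 2002.

\bibitem[Brezis and Nirenberg(1995)]{BrNi1995}
H.~Brezis and L.~Nirenberg.
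\newblock Degree theory and BMO. I. Compact manifolds without boundaries.
\newblock \emph{Selecta Math. (N.S.)}, 1:197--263, 1995.

\bibitem[Constantin et~al.(1994)Constantin, E, and Titi]{CoETi1994}
P.~Constantin, W.~E, and E.~S. Titi.
\newblock Onsager's conjecture on the energy conservation for solutions of Euler's equation.
\newblock \emph{Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem[Godland et~al.(2022)Godland, Kabluchko, and Th\"ale]{GoKaTh2022}
T.~Godland, Z.~Kabluchko, and C.~Th\"ale.
\newblock Beta-star polytopes and hyperbolic stochastic geometry.
\newblock \emph{Adv. Math.}, 404:108382, 2022.

\bibitem[Gromov(1967)]{Gr1967}
M.~Gromov.
\newblock On a geometric hypothesis of Banach (in Russian).
\newblock \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 31:1105--1114, 1967.

\bibitem[Ivanov et~al.(2023)Ivanov, Mamaev, and Nordskova]{IvMaNo2023}
S.~Ivanov, D.~Mamaev, and A.~Nordskova.
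\newblock Banach's isometric subspace problem in dimension four.
\newblock \emph{Invent. Math.}, 233:1393--1425, 2023.

\bibitem[Kabluchko and Steigenberger(2025)]{KaSt2025}
Z.~Kabluchko and D.~A. Steigenberger.
\newblock Beta polytopes and beta cones: an exactly solvable model in geometric probability.
\newblock arXiv:2503.22488, 2025.

\bibitem[Kabluchko et~al.(2020)Kabluchko, Th\"ale, and Zaporozhets]{KaThZa2020}
Z.~Kabluchko, C.~Th\"ale, and D.~Zaporozhets.
\newblock Beta polytopes and Poisson polyhedra: $f$-vectors and angles.
\newblock \emph{Adv. Math.}, 374:107333, 2020.

\bibitem[Kingman(1969)]{Ki1969}
J.~F.~C. Kingman.
\newblock Random secants of a convex body.
\newblock \emph{J. Appl. Probab.}, 6:660--672, 1969.

\bibitem[Ko{\l}odziejek(2016)]{Ko2016}
B.~Ko{\l}odziejek.
\newblock The Lukacs--Olkin--Rubin theorem on symmetric cones without invariance of the ``quotient''.
\newblock \emph{J. Theoret. Probab.}, 29:550--568, 2016.

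\bibitem[Miles(1971)]{Mi1971}
R.~E. Miles.
\newblock Isotropic random simplices.
\newblock \emph{Adv. in Appl. Probab.}, 3:353--382, 1971.

\bibitem[Montejano(1991)]{Mo1991}
L.~Montejano.
\newblock Convex bodies with homothetic sections.
\newblock \emph{Bull. London Math. Soc.}, 23:381--386, 1991.

\bibitem[Montejano(2021)]{Mo2021}
L.~Montejano.
\newblock Convex bodies all whose sections (projections) are equal.
\newblock arXiv:2108.08917, 2021.

\bibitem[Natterer(1986)]{Na1986}
F.~Natterer.
\newblock \emph{The mathematics of computerized tomography}.
\newblock Teubner, Stuttgart, and Wiley, Chichester, 1986.

\bibitem[Ruben and Miles(1980)]{RuMi1980}
H.~Ruben and R.~E. Miles.
\newblock A canonical decomposition of the probability measure of sets of isotropic random points in $\RR^n$.
\newblock \emph{J. Multivariate Anal.}, 10:1--18, 1980.

\bibitem[Schneider and Weil(2008)]{ScWe2008}
R.~Schneider and W.~Weil.
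\newblock \emph{Stochastic and integral geometry}.
\newblock Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
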